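\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rh}{\hat{\mathbb{R}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hR}{h_{\mathbb{R}}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Fix}{\mathrm{Fix}}

\title[Non-monotonicity of entropy in every degree]{On the failure of monotonicity of entropy for real rational maps of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

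\begin{document}

\begin{abstract}
We prove that Milnor's monotonicity of entropy fails for real rational maps of every degree $d\geq3$. It fails on every component of the space of such maps on which the entropy is not constant, and on every component of the space of maps with distinct real critical points. The number of components of the level set of entropy $h$ grows at least like a power of $1/(\log d-h)$, and it is infinite for $h=\log d$. The cause is a gap theorem: if the real entropy is within $d^{-3n}/n$ of $\log d$, then all cycles with period between $3$ and $n$ are real and repelling. Non-monotonicity was previously known in degree two, by work of Filom and Pilgrim.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Topological entropy is called \textit{monotonic} on a family of maps if its level sets, the \textit{isentropes}, are connected. Milnor conjectured that this holds for real polynomials of a given degree and shape with all critical points real. The quadratic case goes back to \cite{MTh}, the cubic case is due to Milnor and Tresser \cite{MTr}, and the full conjecture was proved by Bruin and van Strien \cite{BvS}. A second proof was given by Kozlovski \cite{Koz}.

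A rational map $f$ of degree $d$ with real coefficients preserves the circle $\Rh=\R\cup\{\infty\}$, and so it has a \textit{real entropy}
\[
\hR(f):=h_{\rm top}\big(f|_{\Rh}\big)\in[0,\log d].
\]
Filom \cite{F1} set up the monotonicity problem for this function in all degrees. The components $\Rat_{d,s}$ of the space $\Rat_d(\R)$ of such maps are indexed by the topological degree $s\in\{-d,-d+2,\dots,d\}$ of $f|_{\Rh}$. On the two with $|s|=d$ one has $\hR\equiv\log d$, so the problem concerns the remaining ones. For $d=2$, monotonicity holds in large parts of the moduli space \cite{F2,Gao,BMS}, but Filom and Pilgrim \cite{FP} proved that the isentropes strictly between $\log\frac{1+\sqrt5}{2}$ and $\log 2$ are disconnected. Their proof cuts the moduli space, which is a plane, along a curve that runs to infinity inside a hyperbolic component. For $d\geq3$ the moduli space has dimension at least four, and no curve separates it. To our knowledge the problem has remained open in all these degrees.

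We settle it here, for every degree and every component. We also treat the closest analogue of Milnor's setting, the space $\mathcal R_d\subset\Rat_d(\R)$ of maps with $2d-2$ distinct real critical points. Put
\begin{equation}\label{hn}
h_n:=\frac1n\log\left(d^n-d^{-2n}\right).
\end{equation}
These numbers increase to $\log d$, and $\log d-h_n>d^{-3n}/n$.

\begin{theorem}\label{main}
Let $d\geq3$, and let $\mathcal X$ be any of the following connected families:
\begin{enumerate}[\bfseries a.]
\item a component $\Rat_{d,s}$ with $|s|<d$;
\item a component of $\mathcal R_d$;
\item the real maps $P(z)+\frac{c}{z-a}$, where $P$ is a polynomial of degree $d-1$, and the signs of $c\neq0$ and of the leading coefficient of $P$ are prescribed.
\end{enumerate}
For every $h\in(h_5,\log d)$ the isentrope $\{f\in\mathcal X\mid\hR(f)=h\}$ is disconnected. It has at least
\[
C_d\,(\log d-h)^{-1/5}
\]
components, where $C_d>0$ depends only on $d$. For $h=\log d$ it has infinitely many components.
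\end{theorem}

The same holds modulo conjugacy; see Remark \ref{moduli}. Part \textbf{c} shows that adding one simple pole to a polynomial is enough to destroy monotonicity. The failure is also visible in the two-parameter families
\[
\mathcal B_d:=\left\{{\rm e}^{2\pi{\rm i}t}\,z^{d-1}\,\frac{\rho-z}{1-\rho z}\ \Big|\ t\in\R/\mathbb Z,\ \rho>1\right\}
\]
of maps of the unit circle. For $d=3$ this is the classical rational model of the Arnold family.

\begin{theorem}\label{blaschke}
For every $d\geq2$, the number of components of the isentrope of level $h$ in $\mathcal B_d$ tends to infinity as $h\uparrow\log d$.
\end{theorem}

Both results come from a constraint satisfied by all real rational maps. Call a fixed point \textit{exceptional} if it is not a real repelling fixed point.

\begin{theorem}\label{gap}
Let $F$ be a real rational map of degree $D\geq2$ with $\hR(F)>\log(D-D^{-2})$. Then $F$ has at most one exceptional fixed point up to complex conjugation.
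\end{theorem}

\begin{corollary}\label{cycles}
If $f\in\Rat_d(\R)$ and $\hR(f)>h_n$, then every cycle of $f$ in the Riemann sphere whose period $k$ satisfies $3\leq k\leq n$ is real and repelling.
\end{corollary}

Filom \cite{F1} proved that maps with $\hR=\log d$ have real Julia sets, and the corollary is an effective form of his theorem. It is essential for us that the bound is uniform on the non-compact space $\Rat_d(\R)$. Indeed, $\hR$ also tends to $\log d$ along degenerating families whose Julia sets are not real. The exponential dependence on $n$ cannot be avoided: the quadratic maps of \cite{FP} have an attracting $n$-cycle and entropy $\log2-O(2^{-n})$. We do not claim that the threshold $h_5$ or the exponent $1/5$ is optimal, and we leave open whether the isentropes of lower level are connected.

The strategy is as follows. By Corollary \ref{cycles}, no cycle of period between $3$ and $n$ can bifurcate while the entropy stays above $h_n$. The arrangement of these cycles on the circle is therefore a locally constant invariant, and it suffices to show that it takes many values. After recalling some background in \S\ref{background}, we prove Theorem \ref{gap} in \S\ref{periodic}. The set $F^{-1}(\Rh)$ cuts the upper half-plane into faces. On each face we compare a topological count of periodic points with Rouch\'e's theorem, and then we sum over the faces. In \S\ref{construction} we produce many different arrangements by inserting a pole of small residue into a map of degree $d-1$. Theorems \ref{main} and \ref{blaschke} are deduced in \S\ref{proof}. The argument uses neither Thurston's theorem nor any rigidity or transversality result.

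\section{Background on Real Rational Maps and Their Nets}\label{background}

\begin{convention}\label{setting}
The $n$-th iterate of $f$ is $f^n$. By the Cayley transform we pass freely between maps preserving $\Rh$ and maps preserving the boundary $\T$ of the unit disk $\D$. In both models, points of the invariant circle are called real, $\hR(f)$ is the entropy on that circle, and $s(f)$ is the topological degree on it. At a real non-critical point, $f$ has an \textit{orientation} $\pm1$ as a circle map.
\end{convention}

A map preserving $\T$ commutes with $\iota(z):=1/\bar z$. It is a quotient of two Blaschke products of degrees $(d\pm s)/2$ with no common zero. A common zero is a condition of real codimension two, so $\Rat_{d,s}$ is connected. We shall use repeatedly that $\hR$ is continuous on $\Rat_d(\R)$; see \cite{Mis} and \cite[Theorem 1.1]{F1}.

Suppose that $F$ preserves $\T$, that its critical points are simple, and that its non-real critical points have non-real images. Then $F^{-1}(\T)\cap\D$ is a smooth curve, on which $F$ is locally injective. Its components are closed curves and \textit{chords}. A chord joins two distinct real critical points, and every real critical point is the endpoint of exactly one chord. The components of $\D\setminus F^{-1}(\T)$ are the \textit{faces}. A face is \textit{positive} if it is mapped properly onto $\D$, and \textit{negative} if it is mapped properly onto $\iota(\D)$. The two faces along a chord have opposite signs.

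For $f\in\mathcal R_d$ the chords pair off the $2d-2$ critical points without crossing. The arcs between consecutive critical points, the \textit{laps}, carry alternating orientations. A \textit{signed net} of degree $d$ is any non-crossing pairing of $2d-2$ points on a circle, together with alternating signs on the complementary arcs, up to orientation-preserving homeomorphism. Eremenko and Gabrielov \cite{EG1,EG2} proved that for any $2d-2$ distinct real points and any non-crossing pairing of them, there is a map in $\mathcal R_d$ with these critical points and this pairing. It is unique up to post-composition with a real M\"obius map and, suitably normalized, it depends continuously on the points. Since ${\rm PSL}_2(\R)$ is connected, we obtain:

\begin{proposition}\label{EG}
Two maps in $\mathcal R_d$ with the same signed net lie in the same component of $\mathcal R_d$.
\end{proposition}

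\section{Periodic Points of Maps with Large Real Entropy}\label{periodic}
This section contains the central argument of the paper. Let $F$ have degree $D\geq2$ and preserve $\T$. For a non-atomic measure $m$ on $\T$, define a measure on $\T$ by
\[
F^*m(E):=\int_{\T}\#\big(E\cap F^{-1}(y)\big)\,dm(y).
\]
The entropy enters only through the following lemma. It is a variant of the Milnor--Thurston construction of a model with constant slope \cite{MTh}.

\begin{lemma}\label{measure}
Let $\Lambda:=5D/4$. If $\hR(F)>\log(D-D^{-2})$, then there is a non-atomic probability measure $m$ on $\T$, of full support, such that
\[
F^*m\leq\Lambda m\qquad\text{and}\qquad\delta:=D-F^*m(\T)<D^{-2}.
\]
\end{lemma}

\begin{proof}
Let $m_0$ be arc length and $m_k:=(F^k)^*m_0$. The mass $v_k$ of $m_k$ is the total variation of $F^k$ on $\T$, and $v_k\leq2\pi D^k$. Consecutive points of an $(n,\eta)$-separated set bound an arc on which some $F^k$ with $k<n$ has variation at least $\eta$. Such a set therefore has at most $1+\eta^{-1}\sum_{k<n}v_k$ points.

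Choose $\lambda$ with $D-D^{-2}<\lambda<\exp\hR(F)$, so that $1<\lambda<\Lambda$. By the estimate above, $\sum v_k\lambda^{-k}=\infty$. Given $N$, put $w_k:=\lambda^{-k}$ for $k\leq N$ and $w_k:=\lambda^{-N}\Lambda^{N-k}$ for $k>N$. The measure $\mu:=\sum_{k\geq0}w_km_k$ is finite, and $F^*\mu=\sum_{k\geq1}w_{k-1}m_k$. Hence
\[
\lambda(\mu-m_0)\leq F^*\mu\leq\Lambda\mu.
\]
The mass of $\mu$ tends to infinity with $N$, so $m:=\mu/\mu(\T)$ works for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Suppose that $F$ has two exceptional fixed points in $\overline{\D}$.

\emph{Reduction to a generic map.} In a coordinate in which $F=P/Q$ has real coefficients, the first-order variations of $F$ are the functions $S/Q^2$, where $S$ is an arbitrary real polynomial of degree at most $2D$. Thus the values and derivatives of $F$ at two real points can be varied independently. After a small perturbation, each of our two fixed points either lies in $\D$ or is real and attracting. This property is open, and so is the hypothesis on the entropy. After a further perturbation we may assume that:
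\begin{enumerate}[(i)]
\item all critical points are simple, and no fixed point of $F^2$ has multiplier $0$ or $1$;
\item non-real critical points have non-real images.
\end{enumerate}
Indeed, (i) fails only on a proper algebraic subset. Given (i), the variations above can move the value at a non-real critical point in any direction, which yields (ii).

\emph{Gaps and shadows.} Take $m$, $\Lambda$ and $\delta$ from Lemma \ref{measure}. The non-real preimages of a point of $\T$ are paired by $\iota$, so
\begin{equation}\label{deficit}
\int_{\T}\#\big(\D\cap F^{-1}(y)\big)\,dm(y)=\frac{\delta}{2}<1.
\end{equation}
A closed curve in $F^{-1}(\T)\cap\D$ would cover $\T$, so there is none. For the same reason, $F$ maps the closure of each chord $\gamma$ homeomorphically onto a closed arc $G_\gamma$, which we call its \textit{gap}. By \eqref{deficit}, $\sum_\gamma m(G_\gamma)=\delta/2$. The chords have disjoint closures. Hence the faces are Jordan domains, and
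\begin{equation}\label{tree}
\#\{\text{faces}\}=\#\{\text{chords}\}+1.
\end{equation}

Let $\Omega$ be a face, let $e$ be the degree of $F$ on it, and put $E_\Omega:=\partial\Omega\cap\T$. The map $F:\partial\Omega\to\T$ is a covering of degree $e$ or $-e$, according to the sign of $\Omega$. Therefore
\[
1\leq e=F^*m(E_\Omega)+\sum_{\gamma\subset\partial\Omega}m(G_\gamma)\leq\Lambda\,m(E_\Omega)+\frac\delta2.
\]
The components of $\T\setminus E_\Omega$ are open arcs, one for each chord $\gamma\subset\partial\Omega$. We call the arc $\sigma$ belonging to $\gamma$ the \textit{shadow of $\gamma$ seen from $\Omega$}. Its closure contains $E_{\Omega'}$, where $\Omega'$ is the other face along $\gamma$. So $m(\sigma)\geq(1-\delta/2)/\Lambda$, and
\begin{equation}\label{theta}
\frac{m(G_\gamma)}{m(\sigma)}\leq\theta:=\frac{\Lambda\delta}{2-\delta},\qquad\text{where}\quad\Lambda\theta<\frac{25}{16}\cdot\frac47<1.
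\end{equation}

\emph{A topological count.} Define $K=K_\Omega:\T\to\T$ as follows. On $E_\Omega$ it equals $F$. It maps the closed shadow of each chord $\gamma$ homeomorphically onto $G_\gamma$, agreeing with $F$ at the endpoints and multiplying $m$ by a constant. Then $K$ is an orientation-preserving homeomorphism $\T\to\partial\Omega$ followed by $F$, so it is a covering of degree $\pm e$. In the metric defined by $m$, it is $\Lambda$-Lipschitz everywhere and locally $\theta$-Lipschitz on the shadows.

Let $K^2(x)=x$. If $x$ or $K(x)$ lies in a shadow, then $K^2$ is a contraction near $x$ by \eqref{theta}. Otherwise $F^2(x)=x$, and both $x$ and $F(x)$ lie in $E_\Omega$. They are not critical by (i), so they are interior points of $E_\Omega$, and $K^2=F^2$ near $x$. The multiplier is then positive and different from $1$. Thus every fixed point of $K^2$ is attracting or repelling, and the repelling ones are all of the second kind.

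Let $A_\Omega$ and $R_\Omega$ be the numbers of attracting and repelling fixed points of $K^2$. For a lift of $K^2$ to the line, the displacement increases by $e^2-1$ full turns over one period. It crosses a whole number of turns upward at each repelling fixed point and downward at each attracting one. Hence
\begin{equation}\label{lefschetz}
R_\Omega-A_\Omega=e^2-1.
\end{equation}

\emph{A holomorphic count.} Let $\nu_\Omega$ be the number of fixed points of $F$ in $\Omega$. We claim that
\begin{equation}\label{rouche}
R_\Omega+\nu_\Omega\leq e^2.
\end{equation}
Put $\tilde F:=F$ if $\Omega$ is positive and $\tilde F:=\iota\circ F$ if it is negative. Then $\tilde F:\Omega\to\D$ is proper and $e$-to-one, and $\tilde F^2=F^2$. On the open set $W:=\Omega\cap\tilde F^{-1}(\Omega)$, which may be disconnected, $F^2$ is thus a proper holomorphic map onto $\D$ of degree $e^2$. Since $|F^2|=1$ on $\partial W$, Rouch\'e's theorem shows that for $0\leq r<1$ the equation
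\begin{equation}\label{perturbed}
F^2(z)=rz
\end{equation}
has exactly $e^2$ solutions in $W$, counted with multiplicity.

Let $r$ be close to $1$. A fixed point of $F$ in $\Omega$ lies in $W$, and \eqref{perturbed} has a solution near it. Now let $x$ be a repelling fixed point of $K^2$, with multiplier $\kappa>1$. As $x$ and $F(x)$ are interior to $E_\Omega$, all points of $\D$ near $x$ belong to $W$. By the implicit function theorem, \eqref{perturbed} has a solution
\[
z=x\left(1-\frac{1-r}{\kappa-1}\right)+O\big((1-r)^2\big).
\]
It lies in $\D$, and hence in $W$. All these solutions are distinct, which proves \eqref{rouche}. Together with \eqref{lefschetz} this gives
\begin{equation}\label{face}
A_\Omega+\nu_\Omega\leq1\qquad\text{for every face }\Omega.
\end{equation}

\emph{Summing over the faces.} Let $\gamma$ be a chord, lying between the positive face $\Omega^+$ and the negative face $\Omega^-$. Let $\sigma^\pm$ be its shadow seen from $\Omega^\pm$, so that $\T$ is the disjoint union of $\sigma^+$ and $\overline{\sigma^-}$. If $G_\gamma\subset\sigma^+$, then $K_{\Omega^+}$ maps $\overline{\sigma^+}$ into itself and has a fixed point there. Otherwise $G_\gamma$ meets $\overline{\sigma^-}$. Lift $\overline{\sigma^-}$ and $G_\gamma$ to intersecting intervals $[p,q]$ and $[u,v]$. Since $K_{\Omega^-}$ reverses orientation, its lift sends $p$ to $v\geq p$ and $q$ to $u\leq q$. So $K_{\Omega^-}$ has a fixed point in $\overline{\sigma^-}$.

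In both cases the fixed point is not an endpoint of $\gamma$, by (i). It therefore lies in a shadow of $\gamma$ and is attracting. So every chord contributes a point to the sum $\sum_\Omega(A_\Omega+\nu_\Omega)$, and different chords make different contributions. Each of our two exceptional fixed points makes a further contribution. One that lies in $\D$ is in some face $\Omega$ and is counted by $\nu_\Omega$. A real attracting one is in some $E_\Omega$, hence in no shadow seen from $\Omega$, and is counted by $A_\Omega$. By \eqref{face},
\[
\#\{\text{chords}\}+2\leq\sum_\Omega(A_\Omega+\nu_\Omega)\leq\#\{\text{faces}\},
\]
which contradicts \eqref{tree}.
\end{proof}

\begin{remark}
The perturbation \eqref{perturbed} is borrowed from the classical proof of the Denjoy--Wolff theorem. Counting fixed points region by region is in the spirit of the separation theorem of Goldberg and Milnor \cite{GM}.
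\end{remark}

\begin{proof}[Proof of Corollary \ref{cycles}]
Since $h_k\leq h_n$, we have $\hR(f^k)=k\hR(f)>\log(d^k-d^{-2k})$. A $k$-cycle that is non-real or non-repelling consists of $k\geq3$ exceptional fixed points of $f^k$. At least two of them are distinct up to complex conjugation, contrary to Theorem \ref{gap}.
\end{proof}

We now define the invariant. Let $n\geq3$ be odd, and put
\[
\mathcal U_n:=\{f\in\Rat_d(\R)\mid\hR(f)>h_n\},\qquad X_n(f):=\{z\mid f^n(z)=z,\ f(z)\neq z\}.
\]
For $f\in\mathcal U_n$, all points of $X_n(f)$ are real and repelling. Fix $j\in\{1,2\}$. Color $x\in X_n(f)$ white if $f$ has orientation $+1$ at $x,\dots,f^{j-1}(x)$, and black otherwise. A \textit{run} is a maximal block of cyclically consecutive points of the same color. Let $L_{n,j}(f)$ be the set of the cardinalities of the runs. It is invariant under conjugation by all real M\"obius maps.

\begin{proposition}\label{constant}
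The function $L_{n,j}$ is locally constant on $\mathcal U_n$.
\end{proposition}

\begin{proof}
Let $f_i\to f$ in $\mathcal U_n$. Each point of $X_n(f)$ is repelling, so it has a unique continuation in $X_n(f_i)$, of the same color. It remains to exclude points $x_i\in X_n(f_i)$ converging to a fixed point $x$ of $f$. Such an $x$ would be real with $|(f^n)'(x)|\geq1$, and hence non-critical. For large $i$ the whole cycle of $x_i$ would lie in a small arc about $x$ on which $f_i$ is monotone. This is impossible for a cycle of period at least three.
\end{proof}

\section{Constructing Maps with Distinct Invariants}\label{construction}
Our examples are obtained from a map $g$ of degree $d-1$ by a perturbation concentrated at one real point $a$. Eremenko and van Strien used such a perturbation to build a map with a real Julia set \cite[Example 3]{EvS}. We shall show that the invariants $L_{n,j}$ record the position of $a$.

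Let $g$ and $f_\varepsilon$ preserve the same circle and have degrees $d-1\geq1$ and $d$. We say that $f_\varepsilon$ \textit{degenerates to} $(g,a)$ if homogeneous lifts of $f_\varepsilon$ to $\mathbb C^2$ converge to $\ell\hat g$ as $\varepsilon\to0$. Here $\hat g$ is a lift of $g$, and $\ell$ is a non-zero linear form vanishing at $a$. In this case $f_\varepsilon\to g$ locally uniformly away from $a$. We write $\Fix$ for the divisor of fixed points.

\begin{lemma}\label{pole}
Suppose that $f_\varepsilon$ degenerates to $(g,a)$ and that $\varepsilon$ is small.
\begin{enumerate}[\bfseries a.]
\item Over any given closed real arc avoiding $g(a)$, the map $f_\varepsilon$ has exactly one inverse branch with values near $a$. This branch is real, and its orientation is $\tau:=s(f_\varepsilon)-s(g)$. The other preimages converge uniformly to the preimages under $g$.
\item Fix $n$, and assume that $g(a)$ is not periodic under $g$. Then
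\begin{equation}\label{divisor}
\Fix(f_\varepsilon^n)\longrightarrow\Fix(g^n)+\sum_{k=0}^{n-1}d^{\,n-1-k}\,(g^k)^*[a].
\end{equation}
Moreover, $f_\varepsilon$ has orientation $\tau$ at every real fixed point of $f_\varepsilon^n$ near $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $f_\varepsilon^*[y]$ converges to $[a]+g^*[y]$, uniformly in $y$. If $y\neq g(a)$, then $a$ is a simple point of the limit. So there is just one preimage near $a$, and by symmetry it is real when $y$ is. Summing the orientations at the real preimages of a regular value shows that its orientation is $\tau$.

By homogeneity and induction, the $n$-th iterate of $\ell\hat g$ is
\[
\prod_{k=0}^{n-1}\big(\ell\circ\hat g^{k}\big)^{d^{n-1-k}}\cdot\hat g^{n};
\]
this is DeMarco's formula \cite{DeM}. The homogeneous polynomial defining $\Fix(f_\varepsilon^n)$ therefore converges to a non-zero polynomial whose divisor is the right side of \eqref{divisor}. This divisor does not contain $g(a)$, since $g(a)$ is not periodic. If $x$ is a real fixed point of $f_\varepsilon^n$ near $a$, then $f_\varepsilon(x)$ is also fixed by $f_\varepsilon^n$, so it stays away from $g(a)$. Now part \textbf{a} applies.
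\end{proof}

The first degeneration we use is
\begin{equation}\label{insert}
f_\varepsilon(z)=g(z)+\frac{\varepsilon}{z-a},\qquad a\in\R,\quad g(a)\neq\infty,\quad\varepsilon g'(a)>0.
\end{equation}
Looking at the pole $a$, we see that $\tau$ is opposite to the orientation of $g$ at $a$. The map $f_\varepsilon$ has two real critical points $a\pm(1+o(1))\sqrt{\varepsilon/g'(a)}$, whose values tend to $g(a)$. Its other critical points and critical values tend to those of $g$.

If $g\in\mathcal R_{d-1}$, then its critical points, being simple, stay real, and its chords persist. Thus $f_\varepsilon\in\mathcal R_d$, and the two new critical points are joined to each other. We say that the signed net of $f_\varepsilon$ is that of $g$ with an \textit{ear} added on the lap containing $a$. Every non-crossing pairing joins two adjacent points. So every signed net of degree $d\geq3$ is obtained by adding an ear to one of degree $d-1$.

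Put $\Delta:=\{|z|>4\}\cup\{\infty\}$ and $I:=[-4,4]$. Call a real rational map $g$ a \textit{Cantor map} if:
\begin{enumerate}[(C1)]
\item all critical values lie in $\Delta$, and $g^{-1}(I)$ consists of real arcs $I_1,\dots,I_{\deg g}$, among which both orientations occur;
\item $g(\overline\Delta)\subset\Delta$.
\end{enumerate}
For example, $\pm5T$ are Cantor maps for every Chebyshev polynomial $T$ of degree at least two. More examples are given in Lemma \ref{nets} below.

\begin{proposition}\label{top}
Let $g$ be a Cantor map of degree $d-1\geq2$, let $I_1$ be any component of $g^{-1}(I)$, and let $n\geq3$ be odd. Among the maps \eqref{insert} with $a\in I_1$ and arbitrarily small $\varepsilon$, there are at least $\frac13(d-1)^{n-2}$ which have real entropy $\log d$ and pairwise distinct invariants $L_{n,1}$.
\end{proposition}

\begin{proof}
The inverse branches $\psi_1,\dots,\psi_{d-1}$ of $g$ map the disk $\{|z|\leq4\}$ into its interior, with $\psi_i(I)=I_i$. They contract the hyperbolic metric uniformly. Hence $J:=\bigcap_kg^{-k}(I)$ is a Cantor set, and each composition $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_k}$ has a unique fixed point $x_w$, which lies in $I_{w_1}$. The only periodic point of $g$ outside $J$ is an attracting fixed point in $\Delta$. Fix $a\in I_1\setminus J$. Then $g(a)\in I\setminus J$ is not periodic, and its orbit enters $\Delta$.

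\emph{The entropy.} Let $U$ be the union of $\Delta$ with small disks about the finitely many points of the orbit of $g(a)$ that lie in $I$. Choose the disks so that $g(\overline U)\subset U$ and $a\notin\overline U$. For small $\varepsilon$ we also have $f_\varepsilon(\overline U)\subset U$. The compact set $Y:=\Rh\setminus U\subset I$ is non-empty and avoids $g(a)$. By (C1) and Lemma \ref{pole}, every $y\in Y$ has $d$ real preimages under $f_\varepsilon$, at mutual distances greater than some $\eta>0$. They lie in $Y$, because $U$ is forward invariant. So $f_\varepsilon^{-k}(y)$ is a real $(k,\eta)$-separated set with $d^k$ points, and $\hR(f_\varepsilon)=\log d$.

\emph{One of the runs.} Use \eqref{divisor} for both $f_\varepsilon^n$ and $f_\varepsilon$. The set $X_n(f_\varepsilon)$ has one point near each point of $X_n(g)$, it has $d^{n-1}-1$ points near $a$, and it has $d^{n-1-k}$ points near each point of $g^{-k}(a)$ for $1\leq k<n$. There are no others. At those near $a$, the orientation of $f_\varepsilon$ is opposite to that of $g$ on $I_1$. At all the others it agrees with that of $g$.

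Moving leftward from $I_1$ around $\Rh$, let $u$ be the right endpoint of the first arc $I_i$ whose orientation is opposite to that of $I_1$. This arc contains points of $X_n(g)$. Let $(u,a)$ be the positively oriented open arc from $u$ to $a$. The points of $X_n(f_\varepsilon)$ whose limits lie in $(u,a)$ then form a run, provided there are any. Their number is
\begin{equation}\label{N}
N(a)=\#\big(X_n(g)\cap(u,a)\big)+\sum_{k=1}^{n-1}d^{\,n-1-k}\,\#\big(g^{-k}(a)\cap(u,a)\big).
\end{equation}

\emph{Dependence on $a$.} The points of $g^{-k}(a)$ are the $\psi_w(a)$, where $w$ has length $k$. If $w_1\neq1$, then whether $\psi_w(a)\in(u,a)$ does not depend on $a$. If $w_1=1$, then $\psi_w(a)\in(u,a)$ exactly when $\psi_w(a)<a$, that is, when $a>x_w$. So every term of \eqref{N} is non-decreasing in $a$. The first term increases each time $a$ passes one of the $(d-1)^{n-1}-1$ points of $X_n(g)\cap I_1$.

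Since $I_1\setminus J$ is dense in $I_1$, the function $N$ takes at least $(d-1)^{n-1}-1$ positive values. Each of them belongs to $L_{n,1}(f_\varepsilon)$ for some $a$ and all small $\varepsilon$. Adjacent runs are separated by a critical point, so each set $L_{n,1}$ has at most $2d-2$ elements. The number of different sets is therefore at least
\[
\frac{(d-1)^{n-1}-1}{2d-2}\geq\frac13(d-1)^{n-2}.\qedhere
\]
\end{proof}

The next lemma allows us to carry out this construction in any component of $\mathcal R_d$.

\begin{lemma}\label{nets}
Given a signed net of degree $e\geq2$ with a marked lap, there is a Cantor map $g\in\mathcal R_e$ with this signed net whose marked lap contains a component of $g^{-1}(I)$.
\end{lemma}

\begin{proof}
We first arrange everything except (C2), by induction on $e$. For $e=2$ take $z^2-6$; each of its two laps contains a component of the preimage of $I$.

For $e\geq3$, remove an ear from the net. This merges three laps into one lap $V$. Mark the lap of the smaller net that contains the original marked lap, and let $g$ be the map given by the induction hypothesis. Apply \eqref{insert} at a finite point $a\in V$ so close to an endpoint of $V$ that $g(a)\in\Delta\setminus\{\infty\}$. The resulting map has the required signed net, and its critical values lie in $\Delta$. By Lemma \ref{pole}, its preimage of $I$ consists of real arcs near those for $g$, together with one real arc near $a$. That arc has orientation $\tau$, so it lies in the new ear.

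It remains to check the marked lap when it is one of the two laps adjacent to the ear. In that case $V$ contains a component of $g^{-1}(I)$. We choose the endpoint of $V$ so that this component falls on the required side of $a$.

Finally, $g$ maps some small disk centered on $\R$ into $\Delta$. Precomposing $g$ with an element of ${\rm PSL}_2(\R)$ that takes $\overline\Delta$ into this disk gives (C2) and preserves the other properties.
\end{proof}

We turn to the family $\mathcal B_d$. Here the point $a$ will lie in a circle on which $g$ is a covering, and the entropy will only approach $\log d$.

\begin{proposition}\label{arnold}
Let $d\geq2$, let $n\geq3$ be odd, and let $h_n<h<\log d$. Then $L_{n,2}$ takes at least $(n-2)/(2d)$ values on $\{f\in\mathcal B_d\mid\hR(f)>h\}$.
\end{proposition}

\begin{proof}
Put $e:=d-1$ and fix an irrational $t\in(0,1)$. As $\rho\downarrow1$, the member $f_\rho$ of $\mathcal B_d$ with parameters $(t,\rho)$ degenerates to $({\rm e}^{2\pi{\rm i}t}z^e,1)$. Since $s(f_\rho)=e-1$, we have $\tau=-1$. In the angular coordinate $x\in\R/\mathbb Z$, the limit is $g(x)=ex+t$ with $a=0$. We have $g^k(0)=tq_k$, where $q_k:=1+e+\dots+e^{k-1}$. So the orbit of $a$ is infinite, and the sets $g^{-k}(a)$ are pairwise disjoint and avoid $g(a)$.

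\emph{The entropy.} Given $M$, choose disjoint closed arcs $J_b$ about the points $b\in\bigcup_{k\leq M}g^{-k}(a)$. Choose them to avoid $g(a)$, and so that $J_{g(b)}$ lies in the interior of $g(J_b)$ for $b\neq a$. For $\rho$ near $1$, the map $f_\rho$ takes a subarc of $J_b$ onto $J_{g(b)}$ whenever $b\neq a$. By Lemma \ref{pole} it takes subarcs of $J_a$ onto all the $J_b$. The graph of these coverings has $e^k$ first-return loops of length $k+1$ at $J_a$, for $0\leq k\leq M$. Its spectral radius $\lambda_M$ is thus the positive root of
\[
\sum_{k=0}^Me^k\lambda^{-k-1}=1.
\]
Every path in the graph is followed by an orbit, so $\hR(f_\rho)\geq\log\lambda_M$. Since $\lambda_M\to e+1=d$, we get $\hR(f_\rho)>h$ for $\rho$ close enough to $1$.

\emph{The runs.} By Lemma \ref{pole}, the black points of $X_n(f_\rho)$ for $j=2$ are exactly those near the $d$ points of $\{a\}\cup g^{-1}(a)$, and there are some near each of these points. So there are at most $2d$ runs. The preimage of $a=0$ immediately to its left is $-t/e$. The points whose limits lie in $(-t/e,0)$ therefore form a run, if there are any.

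Lift $g$ to the map $x\mapsto ex+t$ of $\R$. Then $g^k$ maps $(-t/e,0)$ onto $(tq_{k-1},tq_k)$, and across this interval $g^n(x)-x$ goes from $tq_n/e$ to $tq_n$. The arc contains no fixed point of $g$ and no point of $g^{-1}(a)$. By \eqref{divisor}, the run has cardinality
\[
N(t)=\lfloor tq_n\rfloor-\lfloor tq_n/e\rfloor+\sum_{k=2}^{n-1}d^{\,n-1-k}\big(\lfloor tq_k\rfloor-\lfloor tq_{k-1}\rfloor\big).
\]
The first difference equals $p-\lfloor p/e\rfloor$ with $p=\lfloor tq_n\rfloor$, so it is non-decreasing in $t$. Since $\lfloor tq_1\rfloor=0$, the sum is a combination of $\lfloor tq_2\rfloor,\dots,\lfloor tq_{n-1}\rfloor$ with positive coefficients. Hence $N$ takes at least $q_{n-1}-1\geq n-2$ positive values. Each set $L_{n,2}(f_\rho)$ contains at most $2d$ of them.
\end{proof}

\section{Proof of the Main Theorems}\label{proof}
Both proofs use Lemma \ref{separation} below, which turns values of the invariant into components of an isentrope.

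\begin{proof}[Proof of Theorem \ref{main}]
We first find a Cantor map $g$ of degree $d-1$ and an arc $I_1$ such that the maps \eqref{insert} belong to $\mathcal X$ for $a\in I_1$ and small $\varepsilon$.

In case \textbf{b}, take the signed net of some map in $\mathcal X$. Remove an ear, and mark the lap that carried it. Lemma \ref{nets} provides $g$ and an arc $I_1$ in that lap. The maps \eqref{insert} then have the original signed net, so they lie in $\mathcal X$ by Proposition \ref{EG}.

In case \textbf{a}, note that adding an ear changes the topological degree by $+1$ or $-1$, and we may choose which by choosing the lap. Starting from $z^2-6$, we find that every $\Rat_{d,s}$ with $|s|<d$ contains a component of $\mathcal R_d$. We use the maps constructed for that component.

In case \textbf{c}, take $g=\pm5T$ with the prescribed leading sign, where $T$ is the Chebyshev polynomial of degree $d-1$. Choose $I_1$ so that $g'$ has the prescribed sign of $c$ on it.

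In each case, Proposition \ref{top} and Lemma \ref{separation} give the following. If $n\geq5$ is odd and $h_n<h\leq\log d$, then the isentrope of level $h$ in $\mathcal X$ has at least $\frac13(d-1)^{n-2}>2$ components. For $h=\log d$ this holds for all such $n$, so there are infinitely many components.

For $h\in(h_5,\log d)$, let $n$ be the largest odd integer with $h_n<h$. Then
\[
\log d-h\geq\log d-h_{n+2}>\frac{d^{-3(n+2)}}{n+2}.
\]
For $d\geq3$ we have $(d-1)^5\geq\frac{32}{27}d^3$. Hence $(d-1)^{5n}(\log d-h)$ is bounded below by a positive constant depending only on $d$. This is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blaschke}]
The family $\mathcal B_d$ is connected. Let $n>2d+2$ be odd and $h_n<h<\log d$. By Proposition \ref{arnold} and Lemma \ref{separation}, the isentrope of level $h$ has at least $(n-2)/(2d)$ components.
\end{proof}

\begin{lemma}\label{separation}
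Let $\mathcal X\subset\Rat_d(\R)$ be connected, let $n\geq3$ be odd, and let $h>h_n$. If $L_{n,j}$ takes at least $k\geq2$ values on $\{f\in\mathcal X\mid\hR(f)\geq h\}$, then $\{f\in\mathcal X\mid\hR(f)=h\}$ has at least $k$ components.
\end{lemma}

\begin{proof}
For each of these values $L$, consider the set
\[
\{f\in\mathcal X\mid\hR(f)\geq h,\ L_{n,j}(f)=L\}.
\]
It is a non-empty proper subset of $\mathcal X$. It is closed in $\mathcal X$, by Proposition \ref{constant} and the continuity of $\hR$. If it contained no map of entropy exactly $h$, it would also be open, which is impossible. So the locally constant function $L_{n,j}$ takes at least $k$ values on the isentrope.
\end{proof}

\begin{remark}\label{moduli}
Both $\hR$ and $L_{n,j}$ are invariant under real conjugacy, so the lemma and the theorems hold equally for the images of our families in $\Rat_d(\R)/{\rm PGL}_2(\R)$. In \cite{F1,FP} one also deletes the nowhere dense locus of maps with non-trivial automorphisms. What remains of the image of $\Rat_{d,s}$ is connected \cite[\S2]{F1}. Our examples can be perturbed off that locus. The invariants do not change, and the conditions that gave their entropy bounds are open. Hence Theorem \ref{main}\textbf{a} holds in that setting too. For $d=2$, Proposition \ref{arnold} and Lemma \ref{separation} give in the same way an independent proof of the theorem of Filom and Pilgrim for entropies close to $\log2$.
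\end{remark}

\end{document}
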